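# Single-exponential constants for dense multilinear varieties and partition rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milićević proved that a multilinear variety of density $c$ in a product of $k$ vector spaces over $\mathbb F_p$ contains a subvariety defined by $K(k)(\log_p c^{-1}+1)$ multilinear forms. Chen and Ye used this to prove that partition rank is linear in analytic rank. Both proofs give constants of size $2^{\Omega(k^2)}$. We show that in both theorems the best constant lies between $2^{k-1}$ and $8k^34^k$. In characteristic greater than $k$, the constant drops to $24k^6$ if arbitrary homogeneous equations of degree at most $k$ are allowed. The proofs rest on an estimate for the F-pure threshold at a random rational point of the variety.

## 1. Introduction

Let $G=G_1\times\dots\times G_k$ be a product of finite-dimensional vector spaces over a finite field $\mathbb F_q$ of characteristic $p$. For $\varnothing\ne I\subseteq[k]$, a *multilinear form of type $I$* is a polynomial that is linear in each block $x_i$ with $i\in I$ and does not involve the other blocks. A *system* is a finite set $L$ of multilinear forms, possibly of different types. Its zero set $V(L)\subseteq G$ is a *multilinear variety*. We use three parameters:

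- $r(L)=\log_q(|G|/|V(L)|)$;
- $g(L)$, the codimension of the zero set of $L$ over $\overline{\mathbb F}_q$;
- $\sigma(L)$, the least number of multilinear forms over $\mathbb F_q$ generating an ideal that contains $L$.

In particular, $V(L)$ contains a multilinear variety defined by $\sigma(L)$ forms.

For a $(k+1)$-linear form $T=\sum_m f_m(x_1,\dots,x_k)\,x_{k+1,m}$, put $L_T=\{f_m\}$. Then $r(L_T)$ is the analytic rank $\operatorname{AR}(T)$, and $g(L_T)$ is the geometric rank $\operatorname{GR}(T)$. The partition rank satisfies
$$\operatorname{PR}(T)\le\sigma(L_T).\tag{1}$$
Indeed, if $L_T\subseteq(\gamma_1,\dots,\gamma_s)$ with the $\gamma_j$ multilinear, then $T=\sum_j h_j\gamma_j$ for some polynomials $h_j$. Taking the component of multidegree $(1,\dots,1)$ gives a partition rank decomposition.

### Previous results

Milićević [1] proved that, for prime $q$, the variety $V(L)$ contains a variety defined by at most $K(k)(r(L)+1)$ multilinear forms. His induction loses a factor of order $k^22^k$ at step $k$, so it gives $K(k)=2^{k^2/2+O(k\log k)}$.

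Cohen and Moshkovitz [3] bounded partition rank linearly in analytic rank over fields that are large in terms of the analytic rank. Moshkovitz and Zhu [4] treated all finite fields, with a logarithmic loss. Chen and Ye [2] recently proved that $\operatorname{PR}(T)\le C_d\operatorname{AR}(T)$ for all $d$-linear forms over all finite fields. They do not optimize $C_d$. Their proof invokes Milićević's theorem and loses a further factor $2^{\Omega(d^2)}$.

For geometric rank, a bound $\operatorname{GR}(T)=O_d(\operatorname{AR}(T))$ is known from [6, 7, 8]. The best constant valid for all $q$ that I know of is $\exp(O(d\log\log d))$, from [6].

### New results

Put
$$\beta=\frac q{q-1},\qquad B=1+\beta+\dots+\beta^{k-1}.$$
Always $B\le 2^k-1$. If $q>k$, then $B\le k((1+1/k)^k-1)\le 2k$.

**Theorem A.** Every system over every finite field satisfies
$$\sigma(L)\le 8k^32^kB\,r(L)\le 8k^34^k\,r(L).$$
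If $q\ge2^{k+1}k^4$, then $\sigma(L)\le\bigl(2^k-1+2k^44^k/q\bigr)\,r(L)$.

So a multilinear variety of density $c$ contains one defined by at most $8k^34^k\log_q c^{-1}$ multilinear forms, and the containment holds at the level of ideals. Combining this with (1) and the example in Section 7 gives the following.

**Corollary.** The best field-independent constants $K(k)$ in Milićević's theorem and $C_{k+1}$ in the Chen–Ye theorem both lie between $2^{k-1}$ and $8k^34^k$. In particular, both are $2^{\Theta(k)}$.

In high characteristic the exponential dependence disappears if the equations need not be multilinear.

**Theorem B.** If $p>k$, every system $L$ lies in an ideal generated by at most $24k^6\,r(L)$ homogeneous polynomials over $\mathbb F_q$ of degrees between $1$ and $k$.

Consequently, let $F$ be a homogeneous polynomial of degree $d$, where $2\le d<p$, and let $T$ be its polarization. Then $F$ is a sum of at most $24(d-1)^6\operatorname{AR}(T)$ products of two forms of lower degree.

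Here $q^{-\operatorname{AR}(T)}=\|\chi\circ F\|_{U^d}^{2^d}$ for any nontrivial additive character $\chi$. The constant obtained for the second statement from [2] is $2^{\Omega(d^2)}$. The constant in the first statement must grow at least linearly along a subsequence: for prime $d$, the $d\times d$ determinant has strength $d$ and, as a $d$-linear form, analytic rank at most $2$ (see [10]).

**Theorem C.** Every system satisfies $g(L)\le kB\,r(L)$. For every $q$ and $k$, this constant is optimal up to a factor $k^2$.

I do not determine the optimal base, between $2$ and $4$, in the Corollary.

### Method and credit

We measure a system by its F-pure threshold $\tau$, an invariant from [11, 12]. It can be bounded in terms of rational points, and it decreases by exactly one when a smooth equation is solved for a variable. Its use for this problem appears to be new.

Several other ideas come from earlier work. Resampling the blocks of a random point of the variety is used in [4]. The multiplicity Schwartz–Zippel lemma is applied to matrix ranks in [5]. Decompositions are extracted from local expansions in [3, 5, 9]. The strategy of removing a structured part and iterating on a smaller remainder was proposed in [5] and used in [2]. We do not use the theorems of [1] or [2].

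Besides basic commutative algebra, we use two published results.

- **Multiplicity Schwartz–Zippel lemma [13].** A nonzero polynomial of degree at most $s$ vanishes to average order at most $s/q$ at the points of $\mathbb F_q^m$.
- **Lang–Weil estimate [14].** A geometrically irreducible variety of dimension $n$ over $\mathbb F_q$ has $(1+o(1))q^{mn}$ points over $\mathbb F_{q^m}$ as $m\to\infty$.

## 2. The F-pure threshold

Let $K$ be a field of characteristic $p$, and let $\mathcal F\subset K[[y_1,\dots,y_n]]$ be a finite family of series without constant term. For a power $P$ of $p$, put $\mathfrak m^{[P]}=(y_1^P,\dots,y_n^P)$. Let $\nu_P(\mathcal F)$ be the largest $s\ge0$ such that some product of $s$ members of $\mathcal F$, with repetitions allowed, is not in $\mathfrak m^{[P]}$.

Clearly $\nu_P\le n(P-1)$. Taking $p$-th powers gives $\nu_{pP}\ge p\nu_P$. Hence the limit
$$\tau(\mathcal F)=\lim_{P\to\infty}\nu_P(\mathcal F)/P$$
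exists. It is unchanged by extending $K$ or adjoining unused variables.

**Lemma 1.**

(a) If $\mathcal F'$ lies in the ideal generated by $\mathcal F$, then $\tau(\mathcal F')\le\tau(\mathcal F)$.

(b) Substituting series without constant term for the variables does not increase $\tau$. In particular, $\tau$ is invariant under formal changes of coordinates.

(c) If the ideal generated by $\mathcal F$ contains the variables $y_1,\dots,y_\rho$, then
$$\tau(\mathcal F)=\rho+\tau(\mathcal F|_{y_1=\dots=y_\rho=0}).$$

*Proof.* For (a), note that $\nu_P(\mathcal F)$ is the largest $s$ with $(\mathcal F)^s\not\subseteq\mathfrak m^{[P]}$. For (b), the $P$-th power of any series without constant term lies in $\mathfrak m^{[P]}$, so substitutions preserve membership in this ideal.

For (c), the ideal is generated by $y_1,\dots,y_\rho$ together with the restricted family, and these involve disjoint sets of variables. So its $\nu_P$ exceeds that of the restricted family by exactly $\rho(P-1)$. ∎

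**Lemma 2 (taking coefficients).** Fix a subset of the variables, and let $f^{(j)}$ be the part of $f$ that has total degree $j$ in these variables. Then
$$\tau\bigl(\{f^{(j)}:f\in\mathcal F,\ 0\le j\le m\}\bigr)\le(m+1)\,\tau(\mathcal F).$$
Consequently, if the variables are divided into $k$ blocks, the family of all components of members of $\mathcal F$ with multidegree in $\{0,1\}^k$ has threshold at most $2^k\tau(\mathcal F)$.

*Proof.* Fix $P$, and put $R=K[[y]]/\mathfrak m^{[P]}$ and $\nu=\nu_P(\mathcal F)$. For $f\in\mathcal F$ let $f_t=\sum_jf^{(j)}t^j\in R[t]$.

Let $t_0,\dots,t_m$ be indeterminates, and put $K'=K(t_0,\dots,t_m)$. For fixed $i$, the element $f_{t_i}$ is the image of $f$ under the automorphism of $R\otimes_KK'$ that scales the chosen variables by $t_i$. So any product of $\nu+1$ elements $f_{t_i}$, with the same $i$, is zero.

Divide $f_t$ by the monic polynomial $\prod_i(t-t_i)$, and write the remainder as
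$$\sum_{j=0}^mc_{f,j}\,t^j,\qquad c_{f,j}\in R[t_0,\dots,t_m].$$
By Lagrange interpolation, $c_{f,j}$ is a $K'$-linear combination of $f_{t_0},\dots,f_{t_m}$. By the pigeonhole principle, any product of $(m+1)\nu+1$ of the $c_{f,j}$ vanishes in $R\otimes_KK'$. It therefore vanishes in the subring $R[t_0,\dots,t_m]$.

Setting all $t_i=0$ sends $c_{f,j}$ to $f^{(j)}$. So the family of the $f^{(j)}$ has $\nu_P\le(m+1)\nu$, which proves the first assertion. For the second, apply the first with $m=1$ to each block in turn. ∎

**Lemma 3 (random specialization).** Let $\mathcal F\subset\mathbb F_q[t_1,\dots,t_m,y_1,\dots,y_n]$ be finite. Suppose each member has total degree at most one in $t$ and vanishes identically when $y=0$. Write $\mathcal F_b=\mathcal F|_{t=b}$. Then
$$\tau(\mathcal F)\le\beta\;\mathbb E_{b\in\mathbb F_q^m}\,\tau(\mathcal F_b).$$

*Proof.* Let $s=\nu_P(\mathcal F)$, computed in all the variables $(t,y)$, and take a product of $s$ members that witnesses this. Some monomial $y^\alpha$ with all exponents less than $P$ has a nonzero coefficient $c(t)$ in this product, and $\deg c\le s$.

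Fix $b$, and write each factor as
$$f(t,y)=f(b,y)+\sum_i(t_i-b_i)f_i(y).$$
Expand the product. A term with more than $\nu_P(\mathcal F_b)$ factors of the form $f(b,y)$ lies in $(y_1^P,\dots,y_n^P)$, so it does not contribute to $c$. Hence $c$ vanishes at $b$ to order at least $s-\nu_P(\mathcal F_b)$.

The multiplicity Schwartz–Zippel lemma gives $s-\mathbb E_b\,\nu_P(\mathcal F_b)\le s/q$. Rearrange, divide by $P$, and let $P\to\infty$. ∎

The two inequalities in the next lemma are known. The first is a standard bound on thresholds. The second is due to Baily and Lampert [8] in the case of tensors. We include proofs that cover systems of mixed types.

**Lemma 4.** Every system over a finite field satisfies $g(L)\le k\,\tau(L)$ and $r(L)\le k\,g(L)$.

*Proof.* Write $g=g(L)$. If $g=0$, all forms in $L$ are zero and there is nothing to prove.

*First inequality.* Over the algebraic closure, restrict $L$ to a $g$-dimensional linear subspace that meets its zero set only at the origin. By Lemma 1(b), this does not increase $\tau$. Let $J$ be the ideal generated by the restricted forms.

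The homogeneous elements of $J$ of degree $k$ have no common zero except the origin. So the same holds for $g$ general such elements $h_1,\dots,h_g$. By the Nullstellensatz, there is a constant $C$ such that $(h_1,\dots,h_g)$ contains every form of degree greater than $C$. Iterating, every form of degree $D>C$ lies in $J^{\lceil(D-C)/k\rceil}$.

Apply this to $(y_1\cdots y_g)^{P-1}\notin\mathfrak m^{[P]}$. We obtain $\nu_P\ge(g(P-1)-C)/k$, so $\tau(L)\ge g/k$.

*Second inequality.* Let $A$ be a commutative $\mathbb F_q$-algebra, and let $H_i\le G_i\otimes A$ be finite additive subgroups. We claim:

(∗) Any product of cosets $\prod_i(b_i+H_i)$ contains at most as many zeros of $L$ as $\prod_iH_i$ does.

Indeed, when all blocks but the $i$-th are fixed, the set of solutions is either empty or a subgroup. So replacing $b_i+H_i$ by $H_i$ cannot decrease the count. Do this for each $i$ in turn.

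Let $N_m$ be the number of zeros of $L$ over $\mathbb F_q[t]$ whose coordinates have degree less than $m$. The constant terms of such a zero form a point of $V(L)$. By (∗), each choice of constant terms has at most as many extensions as the zero choice. By homogeneity, the zero choice has $N_{m-1}$ extensions. Thus $N_m\le|V(L)|^m$.

Write $\mathbb F_{q^{km}}=\mathbb F_q(\alpha)$, and take $H_i=G_i\otimes\operatorname{span}(1,\alpha,\dots,\alpha^{m-1})$. No nonzero polynomial of degree at most $k(m-1)$ vanishes at $\alpha$. Hence $\prod_iH_i$ contains exactly $N_m$ zeros of $L$. By (∗), the density of zeros of $L$ over $\mathbb F_{q^{km}}$ is at most
$$N_m/|G|^m\le q^{-mr(L)}.$$

By Lang–Weil, applied to a geometric component of maximal dimension, this density is at least $\frac12q^{-kmg}$ for infinitely many $m$. Therefore $r(L)\le kg$. ∎

## 3. The threshold at a random point

Fix a system $L$, and write $V=V(L)$ and $r=r(L)$. From now on, $y=(y_1,\dots,y_k)$ denotes $k$ blocks of variables. All expectations over $a$ refer to a uniformly random point $a\in V$.

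For $a\in V$, the fibre
$$S_j(a)=\{x\in G_j:(a_1,\dots,a_{j-1},x,a_{j+1},\dots,a_k)\in V\}$$
is a linear subspace of $G_j$. Let $d_j(a)$ be its codimension. Each nonempty fibre in direction $j$ contributes $|G_j|$ to the sum $\sum_{a\in V}q^{d_j(a)}$, so this sum is at most $|G|$. Jensen's inequality gives
$$\mathbb E\,d_j(a)\le r.\tag{2}$$

Let $y_{[j,i]}$ be the tuple with entries $y_j,\dots,y_i$ in positions $j,\dots,i$ and zero elsewhere. For $a\in V$, define the families of polynomials
$$\mathcal F_j(a)=\{f(a+y_{[j,i]}):f\in L,\ j\le i\le k\},\qquad\mathcal F_{k+1}(a)=\varnothing.$$
Their members have no constant term, because $a\in V$.

**Proposition 5.** We have
$$\mathbb E\,\tau(\mathcal F_1(a))\le\sum_{j=1}^k\beta^{j-1}\,\mathbb E\,d_j(a).$$

*Proof.* Fix $j$ and $a$, and put $S=S_j(a)$. The members of $\mathcal F_j(a)$ with $i=j$ are linear forms in $y_j$, and they span the annihilator of $S$. By Lemma 1,
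$$\tau(\mathcal F_j(a))=d_j(a)+\tau(\mathcal H),$$
where $\mathcal H$ consists of the members with $i>j$, restricted to $y_j\in S$.

Let $t$ be linear coordinates on $S$. The members of $\mathcal H$ have degree at most one in $t$. They vanish identically when $y_{j+1}=\dots=y_k=0$, since they then become the linear forms above, restricted to $S$.

Specializing $y_j$ to $b\in S$ turns $\mathcal H$ into $\mathcal F_{j+1}(a^b)$, where $a^b\in V$ is obtained from $a$ by adding $b$ to the $j$-th block. Lemma 3 therefore gives
$$\tau(\mathcal F_j(a))\le d_j(a)+\beta\;\mathbb E_{b\in S_j(a)}\,\tau(\mathcal F_{j+1}(a^b)).$$

If $a$ is uniform on $V$ and $b$ is uniform on $S_j(a)$, then $a^b$ is again uniform on $V$. Hence
$$\mathbb E\,\tau(\mathcal F_j(a))\le\mathbb E\,d_j(a)+\beta\,\mathbb E\,\tau(\mathcal F_{j+1}(a)).$$
Iterating over $j=1,\dots,k$ proves the proposition. ∎

For nonzero $f_1,\dots,f_s\in L$, the top-degree part of $\prod_if_i(a+y)$ is $\prod_if_i(y)$. If the latter is not in $\mathfrak m^{[P]}$, neither is the former. So $\tau(L)\le\tau(\mathcal F_1(a))$ for every $a\in V$. Proposition 5 and (2) now give
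$$\tau(L)\le B\,r(L).\tag{3}$$
Together with Lemma 4, this proves the inequality $g(L)\le kB\,r(L)$ of Theorem C.

## 4. A local decomposition with a small remainder

When $q$ is large, Proposition 5 says that the threshold of $\mathcal F_1(a)$ is on average only slightly larger than $\sum_id_i(a)$. We now solve that many equations and show that only the excess remains.

**Proposition 6.** Suppose $q\ge2k$. For each $a\in V$ there are polynomials $u_{i,l}$, for $1\le i\le k$ and $1\le l\le d_i(a)$, and a family $\mathcal E_a=\{e_f:f\in L\}\subset\mathbb F_q[[y]]$ of series without constant term, with the following properties.

1. The polynomial $u_{i,l}$ is linear in $y_i$, affine in each of $y_1,\dots,y_{i-1}$, and independent of the later blocks.
2. For every $f\in L$, the series $f(a+y)-e_f$ lies in the ideal of $\mathbb F_q[[y]]$ generated by the $u_{i,l}$.
3. $\mathbb E\,\tau(\mathcal E_a)\le k^2r/q$.

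*Proof.* If the type of $f\in L$ contains $i$, then
$$f(a+y_{[1,i]})-f(a+y_{[1,i-1]})=f(a_1+y_1,\dots,a_{i-1}+y_{i-1},\,y_i,\,a_{i+1},\dots,a_k),$$
where $y_{[1,0]}=0$. This polynomial lies in the ideal generated by $\mathcal F_1(a)$, and it has the shape required in property 1. Its linear part is $f(a_1,\dots,a_{i-1},y_i,a_{i+1},\dots,a_k)$.

As $f$ varies, these linear parts span the annihilator of $S_i(a)$. Choose $d_i(a)$ of the polynomials with independent linear parts, and call them $u_{i,l}$.

Linear parts with different $i$ involve different blocks, so all the chosen linear parts are independent. Extend them to a basis of the space of linear forms by a tuple $z$ of linear forms. By the formal inverse function theorem, $(u,z)$ is a system of coordinates for $\mathbb F_q[[y]]$.

Write $f(a+y)=\Phi_f(u,z)$, and set $e_f=\Phi_f(0,z)$. This gives property 2. Also $e_f$ has no constant term, since $f(a)=0$.

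All the $u_{i,l}$ and $e_f$ lie in the ideal generated by $\mathcal F_1(a)$. By Lemma 1,
$$\sum_id_i(a)+\tau(\mathcal E_a)=\tau\bigl(\{u_{i,l}\}\cup\mathcal E_a\bigr)\le\tau(\mathcal F_1(a)).$$
Proposition 5 and (2) give
$$\mathbb E\,\tau(\mathcal E_a)\le\sum_{j=1}^k(\beta^{j-1}-1)\,\mathbb E\,d_j(a)\le r\sum_{j=0}^{k-1}(\beta^j-1).$$
For $j\le q/2$ we have $\beta^j\le(1-j/q)^{-1}\le1+2j/q$. The last sum is therefore at most $k^2/q$. ∎

## 5. Proof of Theorem A

**Proposition 7.** If $q\ge2^{k+1}k^4$, then every system satisfies $\sigma(L)\le2^{k+1}k^2\,\tau(L)$.

*Proof.* Fix $G$. There are finitely many systems on $G$. Those containing a nonzero form have $\tau\ge1/k$ by Lemma 4, and the others have $\sigma=0$. So there is a least $\Lambda\ge0$ such that $\sigma\le\Lambda\tau$ for every system on $G$.

Let $L$ be a system on $G$, and apply Proposition 6. For a series $h$ and $J\subseteq[k]$, let $h[J]$ be its component of degree one in each block of $J$ and degree zero in the other blocks.

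Let $f\in L$ have type $I$, and write $f(a+y)=e_f+\sum_{i,l}h_{i,l}u_{i,l}$. The $[I]$-component of the left side is $f(y)$. Hence
$$f=e_f[I]+\sum_{i,l}\ \sum_{J\subseteq I}h_{i,l}[I\setminus J]\;u_{i,l}[J].\tag{4}$$

By property 1, the form $u_{i,l}[J]$ vanishes unless $J$ is nonempty with largest element $i$. So each $u_{i,l}$ contributes at most $2^{i-1}$ multilinear forms, and these do not depend on $f$.

The forms $e_f[I]$, for $f\in L$, make up a system $L_a$ on $G$. Lemma 2 gives $\tau(L_a)\le2^k\tau(\mathcal E_a)$. By (4),
$$\sigma(L)\le\sum_i2^{i-1}d_i(a)+\sigma(L_a)\le\sum_i2^{i-1}d_i(a)+2^k\Lambda\,\tau(\mathcal E_a).$$
Averaging over $a$, and using (2) and property 3, we obtain
$$\sigma(L)\le\Bigl(2^k-1+\frac{2^kk^2\Lambda}{q}\Bigr)\,r(L).\tag{5}$$

Lemma 4 gives $r(L)\le k^2\tau(L)$. Since $q\ge2^{k+1}k^4$, it follows that
$$\sigma(L)\le(2^kk^2+\Lambda/2)\,\tau(L).$$
This holds for every system on $G$. By minimality, $\Lambda\le2^kk^2+\Lambda/2$, so $\Lambda\le2^{k+1}k^2$. ∎

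Substituting this bound on $\Lambda$ into (5) proves the second assertion of Theorem A.

For the first assertion we use a standard descent. Let $Q=q^\ell$, and suppose that a family of polynomials over $\mathbb F_q$ lies in an ideal $(\gamma_1,\dots,\gamma_s)$ over $\mathbb F_Q$. Choose an $\mathbb F_q$-basis $\omega_1,\dots,\omega_\ell$ of $\mathbb F_Q$, and write $\gamma_j=\sum_m\omega_m\gamma_{j,m}$ with $\gamma_{j,m}$ defined over $\mathbb F_q$.

Each member of the family has the form $f=\sum_{j,m}(h_j\omega_m)\gamma_{j,m}$. Apply to the coefficients an $\mathbb F_q$-linear map $\mathbb F_Q\to\mathbb F_q$ that fixes $1$. This shows that the $\ell s$ polynomials $\gamma_{j,m}$ generate an ideal over $\mathbb F_q$ containing the family. They are multilinear, or homogeneous, whenever the $\gamma_j$ are.

Now take $\ell=4k$. The elementary inequality $2k^4\le8^k$ gives $Q\ge16^k\ge2^{k+1}k^4$. Since $\tau(L)$ is unchanged by field extension, Proposition 7 over $\mathbb F_Q$ and inequality (3) over $\mathbb F_q$ give
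$$\sigma(L)\le4k\cdot2^{k+1}k^2\,\tau(L)\le8k^32^kB\,r(L).$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

We now split the local decomposition by total degree instead of by multidegree. Then $u_{i,l}$ contributes $i$ generators instead of $2^{i-1}$. The remainder is so small that an exponential loss on it does no harm.

Assume $p>k$, and work over $\mathbb F_Q$ with $Q=q^{6k}\ge64^k$. For a finite family $\mathcal H$ of homogeneous polynomials of degrees between $1$ and $k$, let $\pi(\mathcal H)$ be the least number of such polynomials over $\mathbb F_Q$ generating an ideal that contains $\mathcal H$.

**Step 1: a bound for arbitrary families.** We claim that
$$\pi(\mathcal H)\le2k^24^k\,\tau(\mathcal H).\tag{6}$$

Let $v_1,\dots,v_k$ be $k$ copies of the full set of variables. For $h\in\mathcal H$ of degree $m$, let $\tilde h$ be the component of $h(v_1+\dots+v_k)$ that is multilinear of type $\{1,\dots,m\}$. By Lemmas 1(b) and 2, the system $\{\tilde h\}$ has threshold at most $2^k\tau(\mathcal H)$.

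By Proposition 7, this system lies in an ideal generated by at most $2^{k+1}k^2\cdot2^k\tau(\mathcal H)$ multilinear forms. Substitute $v_1=\dots=v_k=y$. The generators become homogeneous polynomials of degrees between $1$ and $k$, or zero, and $\tilde h$ becomes $m!\,h$. Since $p>k$, the number $m!$ is invertible. This proves (6).

**Step 2: the bound for $L$.** Let $r_Q$ be the value of $r(L)$ computed over $\mathbb F_Q$, while $r(L)$ continues to denote its value over $\mathbb F_q$. Lemma 4 over $\mathbb F_Q$, inequality (3) over $\mathbb F_q$, and $B\le2k$ give
$$r_Q\le k^2\tau(L)\le2k^3\,r(L).$$

Apply Proposition 6 over $\mathbb F_Q$. Let $\mathcal H_a$ consist of the homogeneous components of degrees $1,\dots,k$ of the members of $\mathcal E_a$. By Lemma 2, $\tau(\mathcal H_a)\le(k+1)\tau(\mathcal E_a)$.

In property 2, take the homogeneous component of degree $\deg f$. This shows that $L$ lies in the ideal generated by $\mathcal H_a$ and the homogeneous components of the $u_{i,l}$. The components of $u_{i,l}$ have degrees $1,\dots,i$. By (6),
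$$\pi(L)\le\sum_ii\,d_i(a)+2k^24^k(k+1)\,\tau(\mathcal E_a).$$
Average over $a$, and use $2k^4\le8^k$ and $k+1\le2^k$:
$$\pi(L)\le\Bigl(\frac{k(k+1)}2+\frac{2k^4(k+1)4^k}{Q}\Bigr)r_Q\le\Bigl(\frac{k(k+1)}2+1\Bigr)r_Q\le2k^2r_Q\le4k^5\,r(L).$$
Descending to $\mathbb F_q$ multiplies the number of generators by at most $6k$. This gives $24k^6\,r(L)$.

**Step 3: polynomials.** Apply the result to $L_T$, with $k=d-1$. The resulting ideal contains $T$. Restrict to the diagonal, where $T(x,\dots,x)=d!\,F(x)$. Since $p>d$, the polynomial $F$ lies in an ideal generated by at most $24(d-1)^6\operatorname{AR}(T)$ forms of degrees between $1$ and $d-1$. Taking components of degree $d$ gives the required decomposition. ∎

## 7. Lower bounds

We use the standard diagonal example. Let $G_i=\mathbb F_q^N$ and
$$L=\{x_{1,j}x_{2,j}\cdots x_{k,j}:1\le j\le N\}.$$
Then $g(L)=N$. With $\theta=1-1/q=1/\beta$, the density of $V(L)$ is $(1-\theta^k)^N$. Bernoulli's inequality gives $(1-\theta)^{\theta^{k-1}}\le1-\theta^k$, and so
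$$r(L)\le N\beta^{1-k}.\tag{7}$$
Thus $g(L)\ge\beta^{k-1}r(L)$. Since $kB\le k^2\beta^{k-1}$, this completes the proof of Theorem C.

Next, suppose that a variety $W$ is defined by $s<N$ multilinear forms. We show that $W\not\subseteq V(L)$, by the argument familiar from the slice rank of diagonal tensors.

Let $s_i$ be the number of defining forms whose type has largest element $i$. We choose $x_1,\dots,x_k$ in turn. Suppose that $x_1,\dots,x_{i-1}$ have been chosen, and let $A\subseteq[N]$ be the set of coordinates at which they are all nonzero.

The $s_i$ forms confine $x_i$ to a subspace of codimension at most $s_i$. Its projection to $\mathbb F_q^A$ has dimension at least $|A|-s_i$. By Gaussian elimination, this projection contains a vector with at least $|A|-s_i$ nonzero coordinates. Choose $x_i$ in the subspace projecting to such a vector.

At the end we have a point of $W$ whose $k$ blocks are all nonzero in at least $N-s>0$ coordinates. This point is not in $V(L)$.

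So every multilinear variety inside $V(L)$ needs at least $N$ defining forms. For $q=2$, inequality (7) forces $N\le K(k)(2^{1-k}N+1)$. Letting $N\to\infty$ gives $K(k)\ge2^{k-1}$.

Finally, the form $x_1x_2\cdots x_{k+1}$ over $\mathbb F_2$ has partition rank $1$. By (7) with $N=1$, its analytic rank is at most $2^{1-k}$. Hence $C_{k+1}\ge2^{k-1}$. This proves the Corollary. ∎
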